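\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\title{A short proof of the Dvo\v{r}\'ak--Mohar theorem\\ on spectrally degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Mohar proved that a spectrally $d$-degenerate graph of maximum degree $\Delta$ has a vertex of degree at most $\max\{4d,4d\log_2(\Delta/d)\}$. We give a self-contained proof of a few lines: lower the maximum degree one step at a time and count the deleted edges. The proof bounds the average degree, not only the minimum degree. A variant improves the bound to $d(1+\ln(\Delta/d))$ for $\Delta\ge d$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, with at least one vertex. We write $\Delta(H)$ for the maximum degree of $H$ and $\rho(H)$ for the spectral radius of its adjacency matrix $A_H$. For a real number $d>0$, a graph $G$ is \emph{spectrally $d$-degenerate} if $\rho(H)\le\sqrt{d\Delta(H)}$ for every subgraph $H$ of $G$, induced or not. By a result of Hayes~\cite{Hayes}, every $d$-degenerate graph is spectrally $4d$-degenerate. The main theorem of~\cite{DM} is the following rough converse.

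\begin{theorem}[Dvo\v{r}\'ak and Mohar]\label{thm:DM}
A spectrally $d$-degenerate graph of maximum degree $\Delta$ has a vertex of degree at most $\max\{4d,\,4d\log_2(\Delta/d)\}$.
\end{theorem}

\paragraph{Previous work.}
The only proof of Theorem~\ref{thm:DM} that we know is the original one. It passes to a subgraph in which the vertices of non-minimum degree are independent, and splits them into dyadic degree classes. It then compares spectral radii with those of quotient matrices, computes the latter from a determinant, and takes a weighted sum of the resulting inequalities.

Alon~\cite{Alon} showed that the dependence on $\Delta$ cannot be removed: there are spectrally $50$-degenerate graphs of arbitrarily large minimum degree. Other upper bounds follow from work on the Erd\H{o}s--Sauer problem, because a spectrally $d$-degenerate graph has no $k$-regular subgraph with $k>d$. For fixed $d$ and large $\Delta$, the theorem of Janzer and Sudakov~\cite{JS} gives average degree $O_d(\log\log\Delta)$, which in that range is better than the bounds in this note. For graphs on $n\ge 4d\ge4$ vertices, the results of Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM} give average degree $O(\min\{d^2\log\log n,\ d\log(n/d)\})$. These results have much longer proofs, and their statements do not contain Theorem~\ref{thm:DM}.

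\paragraph{What is new.}
We give a direct counting proof of the following strengthening of Theorem~\ref{thm:DM}.

\begin{theorem}\label{thm:main}
A spectrally $d$-degenerate graph $G$ of maximum degree $\Delta\ge d$ has average degree at most $2d\,(1+\ln(\Delta/d))$.
\end{theorem}

Section~\ref{sec:proof} contains the complete proofs of both theorems. The only fact from linear algebra that it uses is $\|Ax\|\le\rho(A)\|x\|$ for a real symmetric matrix $A$. Section~\ref{sec:extra}, which is not needed for Theorem~\ref{thm:DM}, removes the factor $2$ from Theorem~\ref{thm:main}.

The ingredients are classical. The first inequality in~\eqref{eq:key} below is Hofmeister's~\cite{Hof}, and the counting resembles the analysis of the greedy covering algorithm, as in Lov\'asz~\cite{Lov}. The idea of applying the hypothesis at every scale of maximum degree comes from~\cite{DM}. There, each scale is reached by discarding the vertices of high degree. We keep these vertices and trim their edges, which makes the preprocessing, the degree classes and the quotient matrices unnecessary.

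\section{The proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have $n$ vertices, and let $\mathbf 1$ be the all-ones vector. Every spanning subgraph $H$ of $G$ satisfies
\begin{equation}\label{eq:key}
\sum_v \deg_H(v)^2=\|A_H\mathbf 1\|^2\le\rho(H)^2\,n\le dn\,\Delta(H).
\end{equation}
Suppose that $\Delta(H)\le t$, where $t$ is a positive integer, and that $H$ has $k$ vertices of degree exactly $t$. Then $kt^2\le dnt$ by~\eqref{eq:key}, and $k\le n$, so $k\le n\min\{1,d/t\}$. Choose one edge at each of these $k$ vertices and delete the chosen edges. This removes at most $n\min\{1,d/t\}$ edges and leaves maximum degree at most $t-1$.

Starting from $G$, do this for $t=\Delta,\Delta-1,\dots,1$. No edge remains at the end. Since $\min\{1,d/t\}$ is non-increasing in $t$,
\[
\frac{|E(G)|}{n}\le\sum_{t=1}^{\Delta}\min\Bigl\{1,\frac dt\Bigr\}
\le\int_0^\Delta\min\Bigl\{1,\frac dt\Bigr\}\,\mathrm{d}t
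=d+d\ln\frac{\Delta}{d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DM}]
If $\Delta<d$, any vertex will do. Otherwise, by Theorem~\ref{thm:main}, some vertex has degree at most
\[
2d+2d\ln(\Delta/d)\le 2d+2d\log_2(\Delta/d)\le\max\{4d,\,4d\log_2(\Delta/d)\}.\qedhere
\]
\end{proof}

\section{A better constant}\label{sec:extra}

Tracking the whole left side of~\eqref{eq:key} during the deletions saves a further factor of~$2$.

\begin{theorem}\label{thm:extra}
A spectrally $d$-degenerate graph $G$ of maximum degree $\Delta\ge d$ has average degree at most $d\,(1+\ln(\Delta/d))$.
\end{theorem}

\begin{proof}
Let $G$ have $n$ vertices. For a spanning subgraph $H$, let $a(H)$ be its average degree and let $q(H)=\frac1n\sum_v\deg_H(v)^2$. By Cauchy--Schwarz and~\eqref{eq:key},
\[
a(H)^2\le q(H)\le d\,\Delta(H).
\]
We may assume that $a(G)\ge d$. Since $G$ has an edge, $n\ge2$, and the hypothesis applied to a single edge gives $d\ge1$.

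While the average degree exceeds $2d$, delete an edge at a vertex of currently maximum degree. Let $F$ be the final graph, possibly $G$ itself. Each deletion lowers $a$ by $2/n\le d$, so $d\le a(F)\le 2d$.

Deleting an edge $uv$ from $H$, where $\deg_H(u)=\Delta(H)$, lowers $q$ by
\[
\frac{(2\Delta(H)-1)+(2\deg_H(v)-1)}{n}\ge\frac{2\Delta(H)}{n}\ge\frac{2}{dn}\,q(H).
\]
So each deletion multiplies $q$ by at most $1-2/(dn)\le e^{-2/(dn)}$, and hence $q\,e^{-a/d}$ never increases. As $x^2e^{-x/d}$ is increasing on $[d,2d]$,
\[
d^2e^{-1}\le a(F)^2e^{-a(F)/d}\le q(F)\,e^{-a(F)/d}\le q(G)\,e^{-a(G)/d}\le d\Delta\,e^{-a(G)/d}.
\]
Taking logarithms gives $a(G)\le d\,(1+\ln(\Delta/d))$.
\end{proof}

Theorem~\ref{thm:extra} lowers the coefficient of $d\ln(\Delta/d)$ in Theorem~\ref{thm:DM} from $4/\ln 2\approx5.77$ to $1$. We do not claim that this coefficient is optimal. The bound is attained when $\Delta=d$: every $d$-regular graph is spectrally $d$-degenerate, since its subgraphs satisfy $\rho(H)\le\Delta(H)\le\sqrt{d\Delta(H)}$.

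\end{document}
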